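\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Berge multiplication and incremental convex hull algorithms are exponential in every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berge multiplication converts a positive CNF into its prime DNF by multiplying out the clauses one at a time. Takata proved that on some formulas it takes time $N^{\Omega(\log\log N)}$ for every order of the clauses, where $N$ is the size of the input and the output. Boros, Elbassioni and Makino proved that a suitable order always gives subexponential time. We show that a quasi-polynomial order need not exist. We construct CNFs of $n$ variables with polynomially many clauses and prime implicants such that deleting any one clause creates $2^{\Omega(\sqrt n)}$ prime implicants. For formulas of polynomial input and output size, the resulting lower bound is optimal up to a factor $O(\log n)$ in the exponent.

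The geometric counterparts of Berge multiplication are the incremental convex hull algorithms, such as the double description method. Bremner proved that in dimension $d$ their intermediate results can exceed the output by a power of order $\sqrt d$, for every insertion order. We raise this power to $d/3-2$. We also obtain $d$-polytopes with $O(d^2)$ vertices and facets such that deleting any vertex, from the polytope or from its polar, creates $2^{\Omega(d)}$ facets.
\end{abstract}

\section{Introduction}

Finding the prime DNF of a positive Boolean function from its prime CNF is a basic enumeration problem with several names. In the theory of Boolean functions it is called \textit{monotone dualization}. In combinatorics it is the generation of the \textit{minimal transversals} of a hypergraph, and in data mining and computational biology it is the generation of \textit{minimal hitting sets}. Surveys can be found in \cite{EMG,GV}. Since the output may be much larger than the input, running time is measured in terms of their total size $N$. Fredman and Khachiyan \cite{FK} solved the problem in time $N^{o(\log N)}$. Kobayashi, Kurita and Wasa \cite{KKW} recently showed that polynomial time is impossible under the Exponential Time Hypothesis.

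The classical method, on which many practical algorithms are built, multiplies out the clauses one after another and applies the absorption law after each step. It is known as \textit{Berge multiplication} \cite{Berge}, as \textit{left-to-right multiplication} \cite{BEM}, and as the \textit{sequential method} \cite{Takata}. Its cost depends heavily on the order of the clauses, and the main question about it is how much a good order can achieve.

Takata \cite{Takata} found formulas on which every order takes time $N^{\Omega(\log\log N)}$. Boros, Elbassioni and Makino \cite{BEM} showed that every formula admits an order with subexponential running time. They also found polynomial or quasi-polynomial orders for a number of special classes. To our knowledge, Takata's lower bound has not been improved. Elbassioni \cite{Elb26} recently proved that it is tight for Takata's formulas, leaving open the possibility of larger bounds for other formulas. Thus it was not known whether Berge multiplication with an optimal order is always quasi-polynomial, like the algorithm of Fredman and Khachiyan.

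We answer this question in the negative. Our formulas have $n$ variables and $O(n^{3/2})$ clauses, and each of their prime implicants has at most eight variables. Yet every order of multiplication passes through a DNF with $2^{\Omega(\sqrt n)}$ terms. The same happens for every way of placing brackets in the product. For a variant of the formulas, the lower bound for Berge multiplication holds even if intermediate results are stored as decision diagrams. The power of $n$ in the exponent is best possible.

The same question arises when one converts the vertex description of a polytope into its facet description by inserting the vertices one at a time. Avis, Bremner and Seidel \cite{ABS} found hard instances for the usual insertion rules. Bremner \cite{Bremner} then found $d$-polytopes with $M$ facets on which every insertion order produces $M^{\Omega(\sqrt d)}$ intermediate facets. We make the exponent linear in $d$. By the Upper Bound Theorem, this is optimal up to a constant factor for polytopes with $O(M)$ vertices. Moreover, our polytopes can be taken of size polynomial in $d$, in which case the intermediate results are exponential in $d$. In both settings we follow the plan of Bremner and Takata, which is to make the last step expensive whichever element is kept for it.

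Section~\ref{sec:pre} collects definitions and earlier results. The lower bound for Berge multiplication is proved in Section~\ref{sec:lower}, and Section~\ref{sec:upper} shows that it is nearly tight. Section~\ref{sec:hull} treats polytopes and does not depend on the two sections before it.

\section{Preliminaries}
\label{sec:pre}

\subsection{Positive formulas and prime implicants}

A \textit{positive CNF} is a conjunction of \textit{clauses}, each of which is a non-empty disjunction of variables. We identify a clause with its set of variables. A positive CNF is \textit{prime} if no clause contains another one. A \textit{subformula} of a CNF $\varphi$ is the conjunction of some of its clauses, and $\varphi-C$ is the subformula obtained by deleting the clause $C$. A \textit{restriction} of $\varphi$ is obtained by substituting constants for some of the variables.

\begin{definition}
An \textit{implicant} of a positive CNF $\varphi$ is a set of variables that meets every clause. It is \textit{prime} if it is minimal under inclusion. The number of prime implicants of $\varphi$ is denoted by $\mu(\varphi)$.
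\end{definition}

The prime implicants correspond to the minimal true points of the function, so each of them is a term of every positive DNF representing it. Substituting constants in a DNF, or multiplying two DNFs, therefore gives the following standard facts.

\begin{lemma}\label{lem:basic}
If $\psi$ is a restriction of $\varphi$, then $\mu(\psi)\le\mu(\varphi)$. For any positive CNFs $\varphi_1$ and $\varphi_2$ we have $\mu(\varphi_1\wedge\varphi_2)\le\mu(\varphi_1)\mu(\varphi_2)$.
\end{lemma}

\subsection{Decomposable circuits}

A \textit{DNNF} (decomposable negation normal form) is a circuit with $\vee$- and $\wedge$-gates whose inputs are literals or constants, and in which the subcircuits entering any $\wedge$-gate have pairwise disjoint sets of variables. Ordered and free binary decision diagrams can be rewritten as DNNFs with a linear increase in size. Substituting constants does not increase the size of a DNNF. We will use the following result of Bova, Capelli, Mengel and Slivovsky.

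\begin{theorem}\label{th:BCMS}{\rm\cite{BCMS}}
There is an infinite family of connected graphs $(V,E)$ of bounded degree such that every DNNF representing $\bigwedge_{zz'\in E}(z\vee z')$ has size $2^{\Omega(|V|)}$.
\end{theorem}

\subsection{Polytopes and cones}

We refer to \cite{Ziegler} for the basic theory. All our cones are polyhedral. A pointed cone $K$ of dimension $d+1$ is the cone over a $d$-polytope. The extreme rays and facets of $K$ correspond to the vertices and facets of this polytope, and the dual cone $K^*$ corresponds to the polar polytope. A face of a cone has no more facets than the cone itself.

If $\rho$ is an extreme ray of $K$, then $K-\rho$ denotes the cone generated by the other extreme rays. For the polytope this means \textit{deleting a vertex}, that is, passing to the convex hull of the other vertices.

An \textit{incremental convex hull algorithm} chooses an order of the vertices and computes the facets of the convex hull of each initial segment. Whatever the order, before the last step it holds the facets of a polytope obtained by deleting one vertex. The double description method \cite{MRTT} is the polar form of this procedure.

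\subsection{Berge multiplication}

Given an order $C_1,\dots,C_m$ of the clauses of $\varphi$, Berge multiplication computes the prime implicants of $C_1\wedge\dots\wedge C_j$ for $j=1,\dots,m$.

\begin{definition}
The \textit{width} of an order is $\max_j\mu(C_1\wedge\dots\wedge C_j)$. The minimum width over all orders of the clauses of $\varphi$ is denoted by $\omega(\varphi)$.
\end{definition}

The running time is at least the width of the order, and is polynomial in the width and the size of $\varphi$. As before, let $N$ be the total size of $\varphi$ and its prime DNF.

\begin{theorem}{\rm\cite{Takata}}
There is an infinite family of prime positive CNFs $\varphi$ with $\omega(\varphi)\ge N^{\Omega(\log\log N)}$.
\end{theorem}

This theorem and the upper bounds of \cite{BEM} leave the following question.

\begin{problem}\label{prob}
Is $\omega(\varphi)\le 2^{(\log N)^{O(1)}}$ for all prime positive CNFs $\varphi$?
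\end{problem}

\section{A lower bound for Berge multiplication}
\label{sec:lower}

In this section we solve Problem~\ref{prob}.

\begin{theorem}\label{th:main}
For every prime power $q$ there is a prime positive CNF $\varphi$ with $n=8q^2$ variables and $2q^3$ clauses such that
\begin{enumerate}
\item[(a)] every prime implicant of $\varphi$ has at most $8$ variables, and hence $\mu(\varphi)\le n^8$;
\item[(b)] $\mu(\varphi-C)\ge 2^q$ for every clause $C$ of $\varphi$;
\item[(c)] every proper subformula of $\varphi$ with $s$ clauses has at least $2^{(s/q^2-2)/7}$ prime implicants.
\end{enumerate}
In particular, $\omega(\varphi)\ge 2^{\sqrt{n/8}}=2^{N^{\Omega(1)}}$.
\end{theorem}

The clauses of $\varphi$ will be the vertices of a directed graph. The successors of each clause will encode a prescribed formula $\psi$, which appears as a restriction once that clause is deleted. We define $\varphi$ in Section~\ref{sec:constr} and prove in Section~\ref{sec:whole} that its prime implicants are small for every choice of $\psi$. In Section~\ref{sec:sub} we study subformulas and complete the proof. A second choice of $\psi$ is considered in Section~\ref{sec:dnnf}.

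\subsection{The construction}
\label{sec:constr}

Let $\F$ be the field with $q$ elements. Fix a positive CNF
$$
\psi=\bigwedge_{l\in\F}D_l
$$
on a set $V$ of variables. The clauses $D_l$ need not be distinct.

Let $X=\{0,1\}\times\F^3$. We write the points of $X$ as $(i,u,v,w)$ and call $X_i=\{i\}\times\F^3$ the $i$-th \textit{layer}. The \textit{successors} of a point $p=(i,u,v,w)$ are the $q$ points
\begin{equation}\label{eq:succ}
p^{\,l}=\bigl(1-i,\ v,\ l,\ (u+v)l+w\bigr),\qquad l\in\F .
\end{equation}
They form a line in the other layer, much as in the algebraically defined graphs of Wenger \cite{Wenger}.

The formula $\varphi$ has variables of two kinds, and with each variable $\xi$ we associate a set $U(\xi)\subseteq X$.
\begin{itemize}
\item For $i\in\{0,1\}$, $\alpha\in\F$ and $z\in V$ there is a variable $y(i,\alpha,z)$, whose set is
$$
\{(i,u,v,w): v=\alpha\}\ \cup\ \{(1-i,u,v,w): u=\alpha,\ z\notin D_v\}.
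$$
\item For $i,\varepsilon\in\{0,1\}$ and $\beta,\gamma\in\F$ there is a variable $x(i,\varepsilon,\beta,\gamma)$, whose set is
$$
\{(i,u,v,w): u+v=\beta,\ w=\gamma+\varepsilon v\}\ \cup\ \{(1-i,u,v,w): w=\beta v+\gamma+\varepsilon u\}.
$$
\end{itemize}
There are $2q|V|+4q^2$ variables in total. We define
$$
C_p=\bigvee_{\xi:\ p\notin U(\xi)}\xi\quad(p\in X),\qquad\qquad \varphi=\bigwedge_{p\in X}C_p .
$$
Each clause is non-empty, since the clause of $(i,u,v,w)$ contains $y(i,\alpha,z)$ for all $\alpha\ne v$. By definition, for a set $Y$ of variables,
\begin{equation}\label{eq:impl}
Y\text{ is an implicant of }\varphi\quad\Longleftrightarrow\quad\bigcap_{\xi\in Y}U(\xi)=\emptyset .
\end{equation}

\subsection{Prime implicants of the whole formula}
\label{sec:whole}

By (\ref{eq:impl}), a bound on the size of prime implicants is a Helly-type property of the sets $U(\xi)$. We establish it for each layer separately.

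\begin{lemma}\label{lem:helly}
Every prime implicant of $\varphi$ has at most $8$ variables.
\end{lemma}
\begin{proof}
Let $Y$ be an implicant and let $j\in\{0,1\}$. It suffices to find at most four variables in $Y$ whose sets have no common point in $X_j$.

We regard $X_j$ as the affine space $\F^3$ with coordinates $u,v,w$, and assign to each variable $\xi$ an affine subspace $A(\xi)$ of $X_j$ as follows:
$$
\begin{array}{l|l}
\xi & A(\xi)\\ \hline
y(j,\alpha,z) & v=\alpha\\
x(j,\varepsilon,\beta,\gamma) & u+v=\beta,\quad w=\gamma+\varepsilon v\\
y(1-j,\alpha,z) & u=\alpha\\
x(1-j,\varepsilon,\beta,\gamma) & w=\beta v+\gamma+\varepsilon u
\end{array}
$$
In the third row, $U(\xi)\cap X_j$ is obtained from $A(\xi)$ by removing the points with $z\in D_v$. In the other rows, $U(\xi)\cap X_j=A(\xi)$.

Let $A=\bigcap_{\xi\in Y}A(\xi)$. Starting from $X_j$, choose variables of $Y$ one at a time so that each new subspace makes the current intersection smaller. Each choice lowers the dimension or makes the intersection empty. We obtain a set $Y'\subseteq Y$ with $\bigcap_{\xi\in Y'}A(\xi)=A$, where $|Y'|\le4$, and $|Y'|\le 3$ if $A\ne\emptyset$. If $A=\emptyset$, then $Y'$ is the required set.

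Assume that $A$ contains a point $(j,u_0,v_0,w_0)$. By (\ref{eq:impl}), this point lies outside $U(\eta)$ for some $\eta\in Y$. Since it lies in $A(\eta)$, we must have $\eta=y(1-j,\alpha,z)$ with $z\in D_{v_0}$. In particular, $u=\alpha$ on the whole of $A$. If $v$ is constant on $A$, then $A\cap U(\eta)=\emptyset$, and $Y'\cup\{\eta\}$ is the required set.

It remains to rule out the case where $v$ takes two different values on $A$. In this case $Y$ has no variable from the first row of the table. It has none from the second row either, because $u+v=\beta$ and $u=\alpha$ determine $v$. All variables of $Y$ from the third row have the same parameter $\alpha$. For a variable $x(1-j,\varepsilon,\beta,\gamma)\in Y$, the equation
$$
w=\beta v+(\gamma+\varepsilon\alpha)
$$
holds on $A$, and two points of $A$ with different values of $v$ determine both of its coefficients. Hence there are $\beta^*,w^*\in\F$ such that $\beta=\beta^*$ and $\gamma+\varepsilon\alpha=w^*$ for all variables of $Y$ from the fourth row. (If there are none, choose $\beta^*$ and $w^*$ arbitrarily.) Now the point
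$$
(1-j,\ \beta^*-\alpha,\ \alpha,\ w^*)
$$
of the other layer belongs to $U(\xi)$ for every $\xi\in Y$. This contradicts (\ref{eq:impl}).
\end{proof}

\subsection{Prime implicants of proper subformulas}
\label{sec:sub}

For $P\subseteq X$, write $\varphi_P=\bigwedge_{p\in P}C_p$.

\begin{lemma}\label{lem:restr}
The CNF $\varphi$ is prime and has $2q^3$ distinct clauses. If $P\subseteq X$ and $p\in X\setminus P$, then, up to renaming variables,
$$
\bigwedge_{l:\ p^{\,l}\in P}D_l
$$
is a restriction of $\varphi_P$. In particular, $\psi$ is a restriction of $\varphi-C_p$ for every $p\in X$.
\end{lemma}
\begin{proof}
Let $p=(i,u_0,\alpha,w_0)$ and $\beta=u_0+\alpha$. Consider the variables
$$
\xi_0=x(i,0,\beta,w_0),\qquad \xi_1=x(i,1,\beta,w_0-\alpha).
$$
In the layer $X_i$, the set $U(\xi_0)\cap U(\xi_1)$ is given by $u+v=\beta$ and $w=w_0=w_0-\alpha+v$. The only solution is $p$. In the layer $X_{1-i}$, it is given by $w=\beta v+w_0=\beta v+w_0-\alpha+u$. The solutions are exactly the successors of $p$.

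Set $\xi_0=\xi_1=1$, leave the variables $y(i,\alpha,z)$, $z\in V$, free, and set all other variables to $0$. This satisfies all clauses except $C_p$ and the clauses $C_{p^l}$, $l\in\F$. The clause $C_p$ contains no free variable and becomes false. The clause $C_{p^l}$ contains $y(i,\alpha,z)$ if and only if $z\in D_l$, so it becomes $D_l$ when $y(i,\alpha,z)$ is renamed $z$. This proves the statement about $\varphi_P$.

If we also set the free variables to $1$, then $C_p$ is false and every $C_{p'}$ with $p'\ne p$ is true. Hence $C_{p'}\not\subseteq C_p$. As $p$ was arbitrary, the clauses are distinct and $\varphi$ is prime.
\end{proof}

To treat general subformulas, we need a point outside $P$ with many successors in $P$.

\begin{lemma}\label{lem:expand}
For every proper subset $P$ of $X$, some point of $X\setminus P$ has at least $(|P|/q^2-2)/7$ successors in $P$.
\end{lemma}
\begin{proof}
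Choose $p_0\in X$ and $l_1,\dots,l_4\in\F$ uniformly and independently, and let $p_j=(p_{j-1})^{l_j}$. By (\ref{eq:succ}), every point is a successor of exactly $q$ points, one for each value of their coordinate $u$. Therefore each $p_j$ is uniformly distributed on $X$.

If $p_0=(i,u,v,w)$, then three applications of (\ref{eq:succ}) give
$$
p_3=\bigl(1-i,\ l_2,\ l_3,\ w+vl_2+l_2l_3+(u+v+l_2+l_3)l_1\bigr).
$$
The coefficient of $l_1$ vanishes for only $q$ pairs $(l_2,l_3)$. Thus, given $p_0$, all but $q^2$ points of $X_{1-i}$ occur as $p_3$ with probability exactly $q^{-3}$. The same argument applies to $p_4$ given $p_1$. Consequently,
$$
\Pr[p_3\in P\mid p_0]\ge\frac{|P\cap X_{1-i}|-q^2}{q^3},\qquad
\Pr[p_4\in P\mid p_0]\ge\frac{|P\cap X_{i}|-q^2}{q^3}.
$$

Let $\delta=1-|P|/|X|>0$, and let $r$ be the largest number of successors in $P$ of a point outside $P$. For each $j$ we have $\Pr[p_{j-1}\notin P,\ p_j\in P]\le\delta r/q$. A walk that starts outside $P$ and ends in $P$ enters $P$ at some step. Hence
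$$
\delta\,\frac{|P|-2q^2}{q^3}\ \le\ \Pr[p_0\notin P,\ p_3\in P]+\Pr[p_0\notin P,\ p_4\in P]\ \le\ (3+4)\,\frac{\delta r}{q},
$$
which gives the required bound on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\psi$ consist of $q$ pairwise disjoint clauses of size $2$. Then $|V|=2q$, so $\varphi$ has $8q^2$ variables, and by Lemma~\ref{lem:restr} it is prime and has $2q^3$ clauses. Part (a) is Lemma~\ref{lem:helly}. The conjunction of any $r$ clauses of $\psi$ has $2^r$ prime implicants. Therefore (b) follows from Lemmas~\ref{lem:basic} and~\ref{lem:restr}, and (c) follows from these two lemmas and Lemma~\ref{lem:expand}. Finally, if $C$ is the last clause of an order, then the width of this order is at least $\mu(\varphi-C)$.
\end{proof}

Part (c) shows that changing the brackets in the product does not help. Suppose that the last multiplication combines the DNFs of two proper subformulas, which may share clauses. One of them has at least $q^3$ clauses, so its DNF has at least $2^{(q-2)/7}$ terms.

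\subsection{Compressed intermediate results}
\label{sec:dnnf}

One may try to avoid a large intermediate DNF by storing it in a compact form. The freedom in the choice of $\psi$ rules this out for the usual data structures.

\begin{theorem}\label{th:dnnf}
For infinitely many $n$ there is a prime positive CNF $\varphi$ with $n$ variables, $O(n^{3/2})$ clauses and at most $n^8$ prime implicants such that, for every clause $C$, every DNNF representing $\varphi-C$ has size $2^{\Omega(\sqrt n)}$.
\end{theorem}
\begin{proof}
Take a graph $(V,E)$ from Theorem~\ref{th:BCMS}, and let $q$ be a power of two with $|E|\le q\le 2|E|$. Let $\psi$ be the CNF of this graph, with some clauses repeated so that there are $q$ of them. Then $q=\Theta(|V|)$ and $n=2q|V|+4q^2=\Theta(q^2)$. By Lemma~\ref{lem:helly}, $\mu(\varphi)\le n^8$. By Lemma~\ref{lem:restr}, $\varphi$ is prime and has $2q^3$ clauses, and a DNNF for $\varphi-C$ becomes a DNNF for $\psi$ after substituting constants. Its size is therefore $2^{\Omega(|V|)}=2^{\Omega(\sqrt n)}$.
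\end{proof}

The bound also applies to a zero-suppressed decision diagram storing the family of prime implicants of $\varphi-C$. Indeed, replace each node with variable $\xi$, $0$-child $g_0$ and $1$-child $g_1$ by $g_0\vee(\xi\wedge g_1)$. The result is a DNNF for $\varphi-C$ of proportional size.

\section{An upper bound for Berge multiplication}
\label{sec:upper}

We now show that $\sqrt n$ in Theorem~\ref{th:main} cannot be replaced by a higher power of $n$. The next theorem is a version of the subexponential bound of Boros, Elbassioni and Makino \cite{BEM}, and the idea of the proof is theirs. We include the argument in order to have the bound with a free parameter.

\begin{theorem}\label{th:upper}
Let $\varphi$ be a positive CNF with $n$ variables, $m\ge1$ clauses and $M$ prime implicants. Then for every integer $k\ge1$,
$$
\omega(\varphi)\le mn\,2^k\,M^{1+(n/k)\ln m}.
$$
\end{theorem}
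\begin{proof}
For a set $S$ of variables, let $\varphi^S$ be the conjunction of the clauses disjoint from $S$. It is the restriction of $\varphi$ obtained by setting the variables of $S$ to $1$, so $\mu(\varphi^S)\le M$. Call a clause of $\varphi^S$ \textit{$S$-short} if it omits more than $k$ of the variables outside $S$, and \textit{$S$-long} otherwise.

We order the clauses by calling the following procedure with $S=\emptyset$.
\begin{quote}
$\mathrm{List}(S)$: While there are $S$-short clauses not yet listed, choose a variable $\xi\notin S$ omitted by at least a $k/n$ fraction of them and call $\mathrm{List}(S\cup\{\xi\})$. Then list the remaining clauses of $\varphi^S$ in any order.
\end{quote}
The variable $\xi$ exists by averaging. When $\mathrm{List}(S)$ ends, all clauses of $\varphi^S$ have been listed.

Consider the moment just after some clause is listed. Let $\emptyset=S_0\subset\dots\subset S_h$ be the arguments of the calls in progress, and let $T_1,\dots,T_r$ be the arguments of the completed calls made directly by them, in chronological order. The clauses listed so far form the formula
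$$
\varphi^{T_1}\wedge\dots\wedge\varphi^{T_r}\wedge\lambda,
$$
where $\lambda$ is a non-empty conjunction of $S_h$-long clauses.

If the call $\mathrm{List}(T_j)$ was made by $\mathrm{List}(S_i)$, let $m_j\ge 1$ be the number of unlisted $S_i$-short clauses just before it. The call lists at least a $k/n$ fraction of these clauses. Since every $S_{i+1}$-short clause is $S_i$-short, we have $m_{j+1}\le(1-k/n)m_j$. As $m_1\le m$, it follows that $r\le1+(n/k)\ln m$.

A prime implicant of $\lambda$ is non-empty and disjoint from $S_h$. After one of its variables is removed, it misses a clause of $\lambda$, and so lies among the at most $k$ variables outside $S_h$ which that clause omits. Hence $\mu(\lambda)\le mn2^k$. By Lemma~\ref{lem:basic}, the conjunction of the listed clauses has at most $mn2^kM^r$ prime implicants.
\end{proof}

Taking $k=\lceil\sqrt n\ln n\rceil$ in Theorem~\ref{th:upper}, and taking $q$ to be a power of two in Theorem~\ref{th:main}, we obtain the following.

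\begin{corollary}\label{cor:tight}
Fix $c\ge8$. Let $W(n)$ be the maximum of $\omega(\varphi)$ over prime positive CNFs with at most $n$ variables, at most $n^c$ clauses and at most $n^c$ prime implicants. Then
$$
2^{\Omega(\sqrt n)}\le W(n)\le 2^{O(\sqrt n\log n)}.
$$
\end{corollary}

\section{Incremental convex hull algorithms}
\label{sec:hull}

For polytopes we prove the following analogue of Theorem~\ref{th:main}.

\begin{theorem}\label{th:hull}
For all integers $t\ge4$ and $k\ge4$ there is a polytope of dimension $d=3t-3$, with at most $t^2k$ vertices and at most $t^2k$ facets, such that deleting any vertex from it, or from its polar, gives a polytope with at least $(k-2)^{t-3}$ facets.
\end{theorem}

For $k=4$ the polytope has $O(d^2)$ vertices and facets, and every insertion order produces at least $2^{d/3-2}$ intermediate facets. For fixed $d$ it has $O(k)$ vertices and facets, and every order produces $\Omega(k^{d/3-2})$ intermediate facets. The statement about the polar means that the conversion is equally hard in the opposite direction.

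We start from the join of $t$ polygons, a standard example of a polytope with few vertices and facets but many faces. We intersect it with a hyperplane, which makes the deletion of every vertex expensive. We then project along a line, which does the same for the polar. The construction is described in Section~\ref{sec:cone} and analyzed in Section~\ref{sec:del}.

\subsection{A section and a projection of a join of polygons}
\label{sec:cone}

\begin{definition}
Let $Q$ be a three-dimensional cone over a $k$-gon, $a$ a linear functional on its span, and $\bb$ a vector with $a(\bb)=0$. The triple $(Q,a,\bb)$ is \textit{admissible} if
\begin{enumerate}
\item $a$ is negative on one extreme ray of $Q$ and positive on all the others;
\item $\bb$ violates one facet inequality of $Q$ and satisfies all the others strictly.
\end{enumerate}
\end{definition}

Duality exchanges the two conditions, so $(Q^*,\bb,a)$ is admissible whenever $(Q,a,\bb)$ is.

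For an example, let $Q$ be generated by the vectors $(1,s,s^2)$ with $s\in\{-1,1,2,\dots,k-1\}$, let $a$ be the second coordinate, and let $\bb=(1,0,0)$. The first condition is clear. Evaluated at $(1,s,s^2)$, the facet functionals of $Q$ are $(s+1)(k-1-s)$ and the polynomials $(s-s')(s-s'')$ for consecutive parameters $s',s''$. At $s=0$ all of them are positive except $(s+1)(s-1)$, which is negative. So the second condition holds too.

\begin{claim}\label{cl:h}
If $(Q,a,\bb)$ is admissible, then for every $c\in\R$ there is a linear functional $h$ which is positive on $Q\setminus\{0\}$ and satisfies $h(\bb)=c$.
\end{claim}
\begin{proof}
Any combination of all facet functionals with positive coefficients is positive on $Q\setminus\{0\}$. These functionals take values of both signs at $\bb$, so the coefficients can be chosen to give $h(\bb)=c$.
\end{proof}

Given an admissible triple, write vectors of $\R^{3t}$ as $(\bx_1,\dots,\bx_t)$, with $t$ \textit{blocks} $\bx_i\in\R^3$. Put
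$$
A(\bx_1,\dots,\bx_t)=\sum_{i=1}^t a(\bx_i),\qquad \bB=(\bb,\dots,\bb)\in\ker A .
$$
Let $\pi$ be the quotient map from $\ker A$ to $\ker A/\R\bB$, and define
$$
K=Q^t\cap\ker A,\qquad L=L(Q,a,\bb)=\pi(K).
$$

Each extreme ray of $Q^t$ lies in a single block. We denote the generators of the extreme rays in block $i$, in their cyclic order, by $\bu_i,\bv_{i,1},\dots,\bv_{i,k-1}$. They are chosen so that $A(\bu_i)=-1$ and $A(\bv_{i,j})=1$.

\begin{claim}\label{cl:rays}
The extreme rays of $K$ are generated by those sums $\bu_i+\bv_{i',j}$ for which $\cone(\bu_i,\bv_{i',j})$ is a face of $Q^t$. These include all such sums with $i\ne i'$.
\end{claim}
\begin{proof}
The faces of $K$ are the intersections of $\ker A$ with the faces of $Q^t$. The smallest face of $Q^t$ containing a given extreme ray of $K$ has dimension at most two. Since $A$ vanishes on no extreme ray of $Q^t$, this face is two-dimensional and $A$ has opposite signs on its generators. Conversely, every such face meets $\ker A$ in a ray. Finally, a product of faces is a face, so two generators from different blocks always span a face of $Q^t$.
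\end{proof}

\begin{lemma}\label{lem:L}
The cone $L$ is pointed, has dimension $3t-2$ and has at most $t^2k$ extreme rays. Its dual is $L(Q^*,\bb,a)$.
\end{lemma}
\begin{proof}
Take $h$ from Claim~\ref{cl:h} with $h(\bb)=0$. The functional $\sum_i h(\bx_i)$ vanishes at $\bB$ and is positive on $K\setminus\{0\}$. It therefore induces a functional positive on $L\setminus\{0\}$, and $L$ is pointed.

Since $A$ takes both signs on $Q^t$, its kernel meets the interior of $Q^t$. Thus $K$ spans $\ker A$, and $L$ spans the quotient, which has dimension $3t-2$. Every extreme ray of $L$ is the image of an extreme ray of $K$, and by Claim~\ref{cl:rays} there are at most $t^2(k-1)$ of those.

The functionals on $\ker A/\R\bB$ are the functionals on $\R^{3t}$ that vanish at $\bB$, taken modulo $A$. Such a functional is non-negative on $L$ if and only if it belongs to $(Q^t\cap\ker A)^*=(Q^*)^t+\R A$. As $A(\bB)=0$, it follows that $L^*$ is the image modulo $A$ of $\{\ell\in(Q^*)^t:\ell(\bB)=0\}$. This is $L(Q^*,\bb,a)$.
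\end{proof}

\subsection{Deleting a vertex}
\label{sec:del}

\begin{lemma}\label{lem:delete}
Let $t,k\ge4$. For every admissible triple and every extreme ray $\rho$ of $L$, the cone $L-\rho$ has at least $(k-2)^{t-3}$ facets.
\end{lemma}
\begin{proof}
By Claim~\ref{cl:rays}, $\rho$ is generated by $\pi(\bu+\bv)$, where $\bu$ and $\bv$ are generators of $Q^t$ that span a face, $A(\bu)=-1$ and $A(\bv)=1$. After permuting the blocks, we may assume that $\bu$ and $\bv$ lie within the first two blocks. Let $I=\{4,\dots,t\}$, and consider the faces
$$
G=\cone(\bu,\bv)\times\{0\}\times Q^{t-3}\ \text{ of }Q^t,\qquad K_0=G\cap\ker A\ \text{ of }K .
$$

We first show that $\pi$ maps $K_0$ isomorphically onto a face of $L$. Choose a functional $g$ which is non-negative on $Q\times Q$ and vanishes there exactly on $\cone(\bu,\bv)$. By Claim~\ref{cl:h}, there is a functional $h$, positive on $Q\setminus\{0\}$, with $h(\bb)=-g(\bb,\bb)$. Then $g(\bx_1,\bx_2)+h(\bx_3)$ vanishes at $\bB$, is non-negative on $K$, and vanishes on $K$ exactly on $K_0$. So $\pi(K_0)$ is a face of $L$. The map $\pi$ is injective on the span of $K_0$, because $\bx_3=0$ on this span while $\bb\ne0$.

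Let $R$ be the cone generated by the extreme rays of $K_0$ other than the ray of $\bu+\bv$. The same functional shows that $\pi(R)$ is a face of $L-\rho$. Hence it is enough to find $(k-2)^{t-3}$ facets of $R$.

By Claim~\ref{cl:rays}, $R$ is generated by
\begin{itemize}
\item all vectors $\bu_i+\bv$ with $i\in I$;
\item all vectors $\bu+\bv_{i,j}$ with $i\in I$ and $1\le j\le k-1$;
\item some of the vectors $\bu_i+\bv_{i',j}$ with $i,i'\in I$.
\end{itemize}
A vector in the span of $G$ has a unique expression $\alpha\bu+\beta\bv+\sum_{i\in I}\bx_i$, with $\bx_i$ in block $i$. This span has dimension $3|I|+2$, so $\dim R\le3|I|+1$.

For $i\in I$ and $1\le j\le k-2$, let $\ell_{i,j}$ be the functional defining the facet $\cone(\bv_{i,j},\bv_{i,j+1})$ of the $i$-th copy of $Q$, scaled so that $\ell_{i,j}(\bu_i)=1$. Choose an index $j(i)\in\{1,\dots,k-2\}$ for each $i\in I$, and consider the inequality
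\begin{equation}\label{eq:facet}
\beta\ \le\ \sum_{i\in I}\ell_{i,j(i)}(\bx_i).
\end{equation}
At each generator $\bu_i+\bv$ both sides equal $1$. At every other generator of $R$ the left side is $0$ and the right side is non-negative. Thus (\ref{eq:facet}) holds on $R$.

Equality holds at the $3|I|$ generators
$$
\bu_i+\bv,\qquad \bu+\bv_{i,j(i)},\qquad \bu+\bv_{i,j(i)+1}\qquad(i\in I).
$$
They are linearly independent, because their projections to the blocks of $I$ form a basis of $\R^{3|I|}$. The inequality is strict at $\bu+\bv_{i,j}$ whenever $j\notin\{j(i),j(i)+1\}$, and such a generator exists since $t,k\ge4$. Therefore (\ref{eq:facet}) defines a facet of $R$.

This facet contains $\bu+\bv_{i,j}$ if and only if $j\in\{j(i),j(i)+1\}$, so it determines all the indices $j(i)$. The $(k-2)^{t-3}$ choices of indices thus give distinct facets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hull}]
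Take an admissible triple. By Lemma~\ref{lem:L}, $L$ is the cone over a polytope of dimension $3t-3$ with at most $t^2k$ vertices. By Lemma~\ref{lem:delete}, deleting any vertex gives a polytope with at least $(k-2)^{t-3}$ facets. The cone $L^*$ also comes from an admissible triple, so both statements hold for the polar polytope, whose vertices correspond to the facets of the original one.
\end{proof}

The construction needs no large numbers. For the explicit triple of Section~\ref{sec:cone}, the generators in each block are $(1,-1,1)$ and $(1/s,1,s)$ for $1\le s\le k-1$. The third coordinate can serve as the functional $h$ in the proof of Lemma~\ref{lem:L}. The resulting cross-section of $L$ has vertices with rational coordinates of $O(\log k)$ bits each.

\section{Conclusion}

We have shown that neither Berge multiplication nor the incremental construction of convex hulls can be made quasi-polynomial in the input and output by a choice of order. In both cases there are instances of polynomial size for which the removal of any single input element makes the output exponentially large.

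Two quantitative questions remain. The bounds of Corollary~\ref{cor:tight} differ by a factor $\log n$ in the exponent, and we do not know which is closer to the truth. For polytopes of fixed dimension $d$ divisible by three, with $O(k)$ vertices and facets, Theorem~\ref{th:hull} forces $\Omega(k^{d/3-2})$ intermediate facets, whereas the Upper Bound Theorem allows $O(k^{\lfloor d/2\rfloor})$. It would be interesting to find the right coefficient of $d$ in this exponent.

\end{document}
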